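# Global foldability of cluster algebras from one reddening sequence and from surjectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung and Oh proved that an admissible Dynkin folding induces a surjection between the cluster algebras of a positive braid and of its lift. We prove that these seeds are globally foldable, so every seed and every cluster monomial lifts. This holds over ℤ, for all signed words, and for coverings of Cartan matrices that need not come from a group. It follows from a general criterion: a covering of exchange matrices is an unfolding as soon as one reddening sequence lifts. We also prove that, for group quotients, the image of the folding map contains the folded cluster algebra only if the seed is globally foldable. As applications we obtain unfoldings for all non-simply-laced braid varieties and for all skew-symmetrizable matrices in the Kontsevich–Soibelman class 𝒫.

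## 1. Introduction

### 1.1 Definitions

An *exchange matrix* is a finite integer matrix $B=(b_{ij})_{i\in J,\,j\in J_{\rm ex}}$ with skew-symmetrizable principal part. We write $\mathcal A(B)\subseteq\mathcal U(B)$ for its cluster and upper cluster algebras, with frozen variables not inverted. We write $\mathcal A^\circ(B)\subseteq\mathcal U^\circ(B)$ when they are inverted. The ground ring is ℤ unless stated otherwise, and $[r]_+=\max(r,0)$.

A *covering* $\hat B\to B$ is a surjection $\pi:\hat J\to J$ with $\pi^{-1}(J_{\rm ex})=\hat J_{\rm ex}$ and
$$\sum_{a\in\pi^{-1}(i)}\hat b_{ac}=b_{i,\pi(c)}\qquad(i\in J,\ c\in\hat J_{\rm ex}).$$
Its *folding map* is the homomorphism of Laurent polynomial rings $\phi:\hat x_a\mapsto x_{\pi(a)}$. An *orbit covering* is one whose fibres are the orbits of a finite group $\Gamma$ preserving $\hat B$.

The block $\pi^{-1}(i)\times\pi^{-1}(k)$ of $\hat B$, called the block $(i,k)$, is *pure* if its entries are all $\ge0$ or all $\le 0$. The covering is *admissible at* $k\in J_{\rm ex}$ if all blocks $(i,k)$ are pure. It is *admissible* if this holds for every $k$.

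If the covering is admissible at $k$, the block $(k,k)$ vanishes. The mutations at the vertices of $\pi^{-1}(k)$ then commute, and their product $\hat\mu_k$ gives a covering $\hat\mu_k\hat B\to\mu_kB$ (Lemma 2.1).

A mutation sequence $(k_1,\dots,k_r)$ *lifts* if, for each $s$, the covering reached after $s-1$ steps is admissible at $k_s$. A covering is an *unfolding* if every sequence lifts. For square skew-symmetric $\hat B$ this is Zelevinsky's notion [FST1, §4]. For orbit coverings it is *global foldability* [Du], [FWZ, §4.4].

### 1.2 Previous results

Let $C$ be the quotient of a simply-laced Cartan matrix by an admissible group action. Let $\mathbf i$ be a positive word and $\hat{\mathbf i}$ its lift. The main theorem of Jung and Oh [JO] says that $\phi$ restricts to a surjection
$$\mathcal A(B^{\hat{\mathbf i}})\otimes\mathbb C\to\mathcal A(B^{\mathbf i})\otimes\mathbb C .$$
They lift the finitely many box seeds and prove compatibility with the twist. They do not lift arbitrary seeds, and they stress that global foldability is not assumed. The folding formulas of the sequel [Oh] also concern box variables.

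Global foldability imposes infinitely many conditions. Unfoldings are known for acyclic matrices [Du, De, HL], for most mutation-finite matrices [FST1, FST2], and for adapted reduced words [De]. Some matrices have no unfolding [LZ, §14].

For braid varieties, [GLSB, CGGLSS] fold the mutation sequences that realize braid moves. Our admissibility at one vertex is modelled on the quasi-admissibility of [GLSB]. Zhou [Zh] and Mandel–Qin [MQ, Appendix A] compare the scattering diagrams of $\hat B$ and $B$ under hypotheses that include or imply global foldability.

### 1.3 New results

A *Cartan covering* $\hat C\to C$ of symmetrizable generalized Cartan matrices is a surjection $\pi:\hat I\to I$ with $\sum_{a\in\pi^{-1}(i)}\hat c_{ac}=c_{i,\pi(c)}$; compare [FG, §3.6]. All foldings in [JO] are Cartan coverings. So is $B_3\to G_2$, which comes from no group action.

A *signed word* is a sequence $\mathbf w=(\epsilon_1i_1,\dots,\epsilon_li_l)$ with $i_s\in I$ and $\epsilon_s=\pm1$. Its lift $\hat{\mathbf w}$ replaces each letter $\epsilon i$ by the letters $\epsilon a$ with $a\in\pi^{-1}(i)$. Let $B(\mathbf w)$ be the exchange matrix of the double Bott–Samelson cell of $\mathbf w$ (see §5). These matrices include those of double Bruhat cells. For a positive word $\mathbf i$, the matrix $B^{\mathbf i}$ of [JO] is $B(\mathbf i)$ with the left frozen rows deleted.

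**Theorem 1.** *For every Cartan covering, signed word $\mathbf w$ and positive word $\mathbf i$, the following hold.*

(a) *The coverings $B(\hat{\mathbf w})\to B(\mathbf w)$ and $B^{\hat{\mathbf i}}\to B^{\mathbf i}$ are unfoldings, frozen rows included. Every cluster $(x_{t,i})$ therefore has a lifted cluster $(\hat x_{t,a})$ with $\phi(\hat x_{t,a})=x_{t,\pi(a)}$.*

(b) *The products of cluster variables that $\phi$ sends to a cluster monomial $\prod x_{t,i}^{m_i}$ are exactly the cluster monomials $\prod\hat x_{t,a}^{\hat m_a}$ with $\sum_{a\in\pi^{-1}(i)}\hat m_a=m_i$.*

(c) *Over ℤ, we have $\phi(\mathcal A(B^{\hat{\mathbf i}}))=\mathcal A(B^{\mathbf i})$ and $\phi(\mathcal A^\circ(B(\hat{\mathbf w})))=\mathcal A^\circ(B(\mathbf w))$.*

The main theorem of [JO] is the first equality of (c), tensored with ℂ, for group quotients of simply-laced matrices. Part (a) rests on the following finite test.

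**Theorem 2.** *Let $\hat B\to B$ be a covering of square exchange matrices. If one reddening sequence of $B$ lifts, then $\hat B\to B$ is an unfolding.*

The next theorem shows that a surjectivity statement like that of [JO] cannot hold without global foldability. It assumes no reddening sequence.

**Theorem 3.** *Let $\hat B\to B$ be an orbit covering whose diagonal blocks vanish. Work over ℤ, or work over ℂ and assume that $B$ has full column rank.*

(a) *$\mathcal A(B)\subseteq\phi(\mathcal A(\hat B))$ if and only if $\hat B\to B$ is an unfolding.*

(b) *$\mathcal A^\circ(B)\subseteq\phi(\mathcal A^\circ(\hat B))$ if and only if the principal parts form an unfolding.*

**Corollary 4.** *For every braid variety of non-simply-laced finite type, the mutable part of the simply-laced seed lifting its seed is globally foldable. Every cluster variable is, up to a frozen Laurent monomial, the restriction of a cluster variable of the simply-laced braid variety. This includes open Richardson varieties.*

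Let 𝒫 be the smallest class of square skew-symmetrizable matrices that contains $(0)$ and is closed under mutation and triangular extension [KS]. Here $B$ is a *triangular extension* of its restrictions to $J_1$ and $J_2$ if $J=J_1\sqcup J_2$ and $b_{ij}\ge0$ for all $i\in J_2$, $j\in J_1$. The class 𝒫 strictly contains the mutation-acyclic matrices.

**Theorem 5.** *Every $B\in\mathcal P$ is the quotient of a globally foldable finite quiver by a cyclic group.*

To my knowledge these results are new, apart from the special cases listed in §1.2.

## 2. Preliminaries

For square $B$, *principal coefficients* means appending an identity matrix, with frozen variables $y_j$. The columns of this bottom block at a seed $t$ are the c-vectors. Put $Y_j=y_j\prod_ix_i^{b_{ij}}$. We use the following standard facts from [FZ, NZ, GHKK].

**(F1)** In any cluster, a cluster variable is a Laurent polynomial with nonnegative integer coefficients. It involves no negative powers of frozen variables.

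**(F2)** Each c-vector is nonzero and sign-coherent. With principal coefficients, each cluster variable has the form $x^gF(Y)$, where $F$ is a polynomial with constant term 1. For arbitrary frozen rows, the corresponding variable is obtained by substituting $y_j=\prod_{f\text{ frozen}}x_f^{b_{fj}}$ and multiplying by a frozen Laurent monomial.

**(F3)** Let $(g,F)$ and $(g',F')$ belong to the same cluster variable, computed from the initial matrices $B$ and $\mu_kB$. Then
$$g'_k=-g_k,\qquad g'_j=g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0)\quad(j\ne k),$$
$$(1+y_k)^{\min(g_k,0)}F(y)=(1+y'_k)^{\min(g'_k,0)}F'(y').$$
Here $y'_k=y_k^{-1}$ and $y'_j=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}$ for $j\neq k$.

**(F4)** A sequence ending at $t$ is *reddening* if all c-vectors at $t$ are $\le0$. Equivalently, there is a permutation $\sigma$ such that $x_{t,\sigma(j)}$ has g-vector $-e_j$ for all $j$. In that case $b^t_{\sigma(i)\sigma(j)}=b_{ij}$.

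All column sums of a block are equal, so a block is pure if and only if each of its columns is sign-coherent. For mutable $i$ and $k$, the block $(i,k)$ is pure if and only if the block $(k,i)$ is.

**Lemma 2.1.** *Let $\hat B\to B$ be a covering whose block $(k,k)$ vanishes.*

(a) *For $c\in\pi^{-1}(k)$, the mutated variables satisfy*
$$\phi(\hat x'_c)=x'_k\prod_ix_i^{m_{ic}},\qquad m_{ic}=\sum_{a\in\pi^{-1}(i)}[\hat b_{ac}]_+-[b_{ik}]_+\ \ge 0 .$$
*Moreover $m_{ic}=0$ if and only if column $c$ of the block $(i,k)$ is sign-coherent.*

(b) *If the covering is admissible at $k$, then $\hat\mu_k\hat B\to\mu_kB$ is a covering, and it is admissible at $k$.*

(c) *If the covering is admissible, then all diagonal blocks of $\hat\mu_k\hat B$ vanish.*

*Proof.* Since $[r]_+-[-r]_+=r$, we also have $m_{ic}=\sum_a[-\hat b_{ac}]_+-[-b_{ik}]_+$. Applying $\phi$ to the exchange relation gives (a).

The mutation $\hat\mu_k$ negates the rows and columns in $\pi^{-1}(k)$. To every other entry $\hat b_{ac}$ it adds
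$$\sum_{e\in\pi^{-1}(k)}\big([\hat b_{ae}]_+[\hat b_{ec}]_+-[-\hat b_{ae}]_+[-\hat b_{ec}]_+\big).\tag{1}$$
Put $j=\pi(c)$ and sum (1) over $a\in\pi^{-1}(i)$. Purity of the blocks $(i,k)$ and $(k,j)$ gives $[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$. This proves (b).

If $\pi(a)=\pi(c)$, purity gives $\hat b_{ae}\hat b_{ec}\le0$, so (1) vanishes. This proves (c). ∎

Suppose that $\phi$ is nonzero on each variable of a cluster $\hat x_t$, and let $h\in\mathcal U^\circ(\hat B)$. Clearing denominators shows that $\phi(h)$ is obtained by substituting the values $\phi(\hat x_{t,a})$ into the Laurent expansion of $h$ at $t$. We use this without further comment. In particular, Lemma 2.1 and induction give
$$\phi(\hat x_{t,a})=x_{t,\pi(a)}\quad\text{at the end of every sequence that lifts.}\tag{2}$$

**Lemma 2.2.** *A sequence that lifts for a covering of square matrices also lifts when principal coefficients are added on both sides. At its end, the c-vector and g-vector at $\pi(a)$ are the fibre sums of those at $a$. The F-polynomial at $\pi(a)$ is obtained from the one at $a$ by setting $\hat y_c=y_{\pi(c)}$.*

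*Proof.* The identity block covers the identity block. At every step the bottom blocks have sign-coherent columns by (F2), so they are pure. Hence the sequence lifts, and the covering condition gives the claim for c-vectors. Setting $y=0$ in (2) gives the claim for g-vectors. Setting $x=1$ gives it for F-polynomials. ∎

## 3. Proof of Theorem 2

The quadratic terms of the F-polynomials at the end of a reddening sequence count arrows without cancellation. They therefore detect impure blocks.

**Lemma 3.1.** *Let a cluster variable have g-vector $g$ and F-polynomial $F$.*

(a) *Setting all variables other than $y_k$ to zero turns $F$ into $(1+y_k)^{[-g_k]_+}$.*

(b) *If $g=-e_i$, then*
$$F=1+y_i+\sum_k[-b_{ki}]_+\,y_iy_k+(\text{terms of degree}\ge3).$$

*Proof.* (a) Let $f(u)$ and $f'(u)$ be the specializations of $F$ and $F'$ to their $k$-th variable. If $g_k\ge0$, then (F3) gives
$$f(u)(1+u^{-1})^{g_k}=f'(u^{-1}).$$
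The right side has no positive powers of $u$, so $f=1$. If $g_k\le0$, the same argument with the two seeds exchanged gives $f'=1$. Then $f=(1+u)^{-g_k}$.

(b) Part (a) determines all terms that involve only one variable. Any other quadratic monomial can be written $y_ky_l$ with $k\ne i$ and $l\neq k$.

Mutate the initial seed at $k$. Since $g_k=0$, we have $g'=g$ and $F(y)=F'(y')$. Set all variables other than the $k$-th and $l$-th to zero. Let $P$ and $P'$ be the coefficients of the first power of the $l$-th variable in $F$ and $F'$. With $b=b_{kl}$, these polynomials satisfy
$$P(u)=u^{[b]_+}(1+u)^{-b}P'(u^{-1}).$$
By (a), $P(0)=P'(0)=\delta_{li}$.

If $b\ge0$, then $P(u)(1+u^{-1})^b=P'(u^{-1})$, so $P$ is constant. If $b\le0$, then $P(u)=(1+u)^{-b}P'(u^{-1})$ has no negative powers, so $P'$ is constant. In both cases $P=\delta_{li}(1+u)^{[-b_{kl}]_+}$. ∎

Call a covering of square matrices *good* if some reddening sequence $\mathbf k$ of $B$ lifts. We show that a good covering is admissible and that each of its mutations is good. Theorem 2 then follows by induction on the length of a mutation sequence.

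**Step 1: a good covering is admissible.** Let $t$ be the end of $\mathbf k$. By Lemma 2.2, the fibre sums of each upstairs c-vector at $t$ form a nonzero nonpositive vector. By sign-coherence the c-vector itself is nonpositive. So the lifted sequence is reddening.

Let $\hat\sigma$ and $\sigma$ be the permutations given by (F4). Comparing g-vectors gives $\pi\hat\sigma=\sigma\pi$.

Fix $a$ and put $i=\pi(a)$. The F-polynomial with g-vector $-e_a$ specializes to the one with g-vector $-e_i$. By Lemma 3.1(b), comparing the coefficients of $y_iy_k$ gives
$$\sum_{c\in\pi^{-1}(k)}[-\hat b_{ca}]_+=[-b_{ki}]_+$$
for all $k$, including $k=i$. Thus column $a$ of the block $(k,i)$ is sign-coherent. Hence all blocks are pure.

**Step 2: the covering $\hat\mu_k\hat B\to\mu_kB$ is good.** We conjugate the reddening sequence as in Muller [Mu]. Starting from $\mu_kB$, consider the sequence $(k,\mathbf k,\sigma(k))$.

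Its first step lifts by Step 1 and Lemma 2.1(b), and it returns to $\hat B\to B$. Then $\mathbf k$ lifts by hypothesis. By (F4) and $\pi\hat\sigma=\sigma\pi$, the covering at $t$ is isomorphic to $\hat B\to B$. It is therefore admissible, so the last step lifts too.

It remains to check that this sequence is reddening. The c-vector at $(t,\sigma(k))$ is nonpositive. Setting $y=0$ in the last exchange relation shows that the new variable has g-vector $e_k-\sum_j[b_{jk}]_+e_j$ with respect to $B$. By (F3), its g-vector with respect to $\mu_kB$ is $-e_k$. The other g-vectors are $-e_j$ with $j\ne k$, and (F3) leaves them unchanged. By (F4) the sequence is reddening. ∎

## 4. Consequences of an unfolding

**Proposition 4.1.** *If $\hat B\to B$ is an unfolding, then*
$$\mathcal A(B)\subseteq\phi(\mathcal A(\hat B))\subseteq\phi(\mathcal U(\hat B))\subseteq\mathcal U(B),\tag{3}$$
*and the statement of Theorem 1(b) holds for $\hat B\to B$.*

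*If only the principal parts form an unfolding, then (2) holds for all seeds up to frozen Laurent monomials, and (3) holds for $\mathcal A^\circ$ and $\mathcal U^\circ$.*

*Proof.* For an unfolding, (2) holds at every seed $t$. This gives the first inclusion in (3). It also shows that Laurent polynomials in $\hat x_t$ map to Laurent polynomials in $x_t$, and that polynomiality in the frozen variables is preserved. This gives the last inclusion. The assertions about principal parts follow in the same way from Lemma 2.2 and (F2).

Now let $h$ be a product of cluster variables with $\phi(h)=\prod x_{t,i}^{m_i}$. Then $h$ takes the value 1 when all $\hat x_{t,a}$ are set to 1. By (F1), so does each factor of $h$.

Hence each mutable factor has F-polynomial 1 with respect to $t$. By Lemma 3.1(a) its g-vector is nonnegative, and by (F1) so are its frozen exponents. Thus $h=\prod\hat x_{t,a}^{\hat m_a}$ with all $\hat m_a\ge0$, and the fibre sums of the $\hat m_a$ are the $m_i$. The converse follows from (2). ∎

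## 5. Proof of Theorem 1

### 5.1 The matrices

The *strings of level $i$* of $\mathbf w$ are the components of $\mathbb R\setminus\{s:i_s=i\}$, numbered from left to right. Bounded strings are mutable, and the others are frozen.

For strings $u$ and $v=(p,q)$, put
$$\langle u,v\rangle=\epsilon_p\mathbf 1_{p\in u}-\epsilon_q\mathbf 1_{q\in u},$$
where an infinite endpoint contributes 0. Let $u$ have level $i$, and let $v$ be bounded of level $j$. The matrix $B(\mathbf w)$ of [FG, SW] has entries
$$b_{uv}=\begin{cases}\tfrac12c_{ij}\big(\langle u,v\rangle-\langle v,u\rangle\big)&i\ne j,\\ \epsilon_s&i=j,\ u\text{ ends and }v\text{ starts at }s,\\ -\epsilon_s&i=j,\ v\text{ ends and }u\text{ starts at }s,\\0&\text{otherwise.}\end{cases}\tag{4}$$
For a positive word, deleting the strings that are unbounded on the left gives the matrix $B^{\mathbf i}$ of [JO]. By (4), the principal part of $B(\mathbf w)$ does not depend on $\epsilon_1$.

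We use three known results.

**(W1)** [SW, Proposition 3.7] A *flip* exchanges two adjacent letters of opposite signs. If their levels differ, $B(\mathbf w)$ is unchanged. If their levels agree, $B(\mathbf w)$ is mutated at the string between them.

**(W2)** [SW, Theorem 4.1] Start with a positive word of length $l$ and repeat the following $l$ times. Make the first letter negative, then flip it to the right past all positive letters. The resulting mutations form a reddening sequence for the principal part.

**(W3)** [Q, Theorem 1.7] Over ℤ, we have $\mathcal A(B^{\mathbf i})=\mathcal U(B^{\mathbf i})$ and $\mathcal A^\circ(B(\mathbf w))=\mathcal U^\circ(B(\mathbf w))$.

The overall sign convention in (W2) does not matter here, because negating both matrices does not change which sequences lift.

### 5.2 The proof

**Step 1: $B(\hat{\mathbf w})\to B(\mathbf w)$ is an admissible covering.** Since $c_{ii}=2$, the definition of a Cartan covering forces $\hat c_{ac}=0$ for distinct $a,c$ in one fibre.

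The strings of $\hat{\mathbf w}$ are the pairs $(u,a)$, where $u$ is a string of $\mathbf w$ and $a$ lies over its level. Let $u$ and $v$ have levels $i$ and $j$. If $i\neq j$, lifting preserves the order and the signs of their endpoints. So (4) gives
$$\hat b_{(u,a),(v,c)}=\begin{cases}\tfrac12\hat c_{ac}\big(\langle u,v\rangle-\langle v,u\rangle\big)&i\ne j,\\ \delta_{ac}\,b_{uv}&i=j.\end{cases}\tag{5}$$
Every block is pure and has column sums $b_{uv}$.

**Step 2: flips lift.** A flip of $\mathbf w$ exchanges two adjacent groups of letters in $\hat{\mathbf w}$. Carry this out by flipping each letter of one group past each letter of the other.

If the levels of the two letters of $\mathbf w$ differ, no mutation occurs upstairs or downstairs. If they agree and $u$ is the string between them, exactly one mutation occurs at each $(u,a)$. So a flip acts on the covering either trivially or by $(\hat\mu_u,\mu_u)$. By (5), changing $\epsilon_1$ changes neither principal part.

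**Step 3: the principal parts form an unfolding.** Suppose first that $\mathbf w$ is positive. By Step 2, every covering along the sequence (W2) is the principal part of the covering of a signed word. By Step 1 it is admissible. So this reddening sequence lifts, and Theorem 2 applies.

Any signed word can be made positive by repeatedly flipping its first negative letter to the front and changing its sign. By Steps 1 and 2 these moves lift. A mutation of an unfolding is an unfolding, so the claim holds for every $\mathbf w$.

**Step 4: frozen rows.** Let $\mathbf c$ be a positive word containing each letter of $I$ once. Every string of $\mathbf w$ determines a bounded string of $\mathbf{cwc}$.

The new positions lie outside the closures of the bounded strings of $\mathbf w$. Hence (4) identifies $B(\mathbf w)$ with a submatrix of the principal part of $B(\mathbf{cwc})$, and the same holds upstairs.

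Mutations at bounded strings of $\mathbf w$ commute with passing to these submatrices. So Step 3, applied to $\mathbf{cwc}$, shows that $B(\hat{\mathbf w})\to B(\mathbf w)$ is an unfolding. Deleting frozen fibres preserves this property, which proves (a).

Part (b) follows from Proposition 4.1. Part (c) follows from (3), its localized version, and (W3). ∎

## 6. Proof of Theorem 3 and Corollary 4

### 6.1 An automorphism from the scattering diagram

Let $M$ be a square exchange matrix indexed by $N$, with principal coefficients. Put $R=\mathbb Z[x^{\pm1}][[y]]$. Choose $d_a>0$ with $d_am_{ac}=-d_cm_{ca}$. By averaging, we may take $d$ invariant under the automorphisms of $M$. Write $\nu\cdot q=\sum_a d_a\nu_aq_a$ and $|\nu|=\sum_a\nu_a$.

We use the following properties of the cluster scattering diagram in $\mathbb R^N$ [GHKK, Theorems 1.12, 1.13, 3.5 and 4.9].

- Each wall lies in a hyperplane $\nu\cdot q=0$ with $0\ne\nu\in\mathbb Z_{\ge0}^N$, and it carries a series in $1+Y^\nu\mathbb Z[[Y^\nu]]$. Crossing it fixes the $y_a$ and multiplies each $x_a$ by an integer power of this series. The power is 0 if $\nu_a=0$.
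- Modulo $(y)^2$, only the coordinate hyperplanes act. Crossing from $q_a>0$ to $q_a<0$ multiplies $x_a$ by $1+Y_a$.
- Path-ordered products depend only on the endpoints of the path. The diagram is determined by $M$ up to equivalence.
- The path-ordered product from the positive orthant to a generic point sends each cluster variable to a series with nonnegative coefficients. This series is a theta function, given by a sum over broken lines.

The next lemma uses the idea of restricting the diagram to a subset of vertices, as in [Mu].

**Lemma 6.1.** *For each $S\subseteq N$ there is a continuous automorphism $\tau$ of $R$, fixing the $y_a$, with the following properties.*

(i) *For $a\notin S$ we have $\tau(x_a)=x_a$. For $a\in S$ we have $\tau(x_a)=x_aD_a$, where $D_a=1+Y_a+(\text{degree}\ge2)$ is a power series in the $Y_s$ with $s\in S$.*

(ii) *$\tau$ commutes with every automorphism of $M$ that preserves $S$.*

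(iii) *$\tau(z)$ has nonnegative coefficients for every cluster variable $z$.*

*Proof.* For $n\ge1$, let $\Omega_n$ be the set of $q$ such that $\nu\cdot q>0$ for every $\nu\ge0$ that has $|\nu|\le n$ and is not supported in $S$. Let
$$\Omega_n^-=\{q\in\Omega_n:q_s<0\text{ for all }s\in S\}.$$
Both sets are open and convex, and $\Omega_n$ contains the open positive orthant. The set $\Omega_n^-$ is nonempty, as one sees by taking the coordinates outside $S$ large.

Modulo $(y)^{n+1}$, only walls with $|\nu|\le n$ act, and none of them meets $\Omega_n^-$. So the path-ordered product $\tau_n$ from the positive orthant to $\Omega_n^-$ is well defined modulo $(y)^{n+1}$. Since $\Omega_{n+1}^-\subseteq\Omega_n^-$, the $\tau_n$ have a limit $\tau$.

We may compute $\tau_n$ along a path inside $\Omega_n$. Every wall with $|\nu|\le n$ that this path meets has $\nu$ supported in $S$. This gives (i). Uniqueness of the diagram and invariance of $\Omega_n^-$ give (ii). The last property listed above gives (iii) modulo each power of $(y)$, and hence in $R$. ∎

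### 6.2 An obstruction to surjectivity

Any $\Gamma$-invariant exchange matrix $\hat B$ defines an orbit covering. Indeed, if $\hat d$ is an invariant symmetrizer, then $d_i=\hat d_a/|\pi^{-1}(i)|$, for $a\in\pi^{-1}(i)$, is a symmetrizer of the quotient. In particular $b_{ii}=0$. The next proposition does not assume that diagonal blocks vanish.

**Proposition 6.2.** *Let $\hat B\to B$ be any orbit covering. Work over ℤ, or work over ℂ and assume that $B$ has no zero column. Then $\phi(\mathcal A^\circ(\hat B))$ contains no Laurent monomial $x^m$ with $m_i<0$ for a mutable $i$.*

*Proof.* First use principal coefficients on both principal parts, so that $\phi(\hat Y_a)=Y_{\pi(a)}$. Apply Lemma 6.1 upstairs with $S=\pi^{-1}(i)$.

By (i) and (ii), there is a single series $W(u)=1+u+\cdots$ with $\phi(D_a)=W(Y_i)$ for all $a\in S$. By (iii) applied to $\hat x_a$, its coefficients are nonnegative. We have $\phi\tau=\bar\tau\phi$, where $\bar\tau$ multiplies $x_i$ by $W(Y_i)$ and fixes the other variables.

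Let $z$ be a product of upstairs cluster variables. Write $\phi(z)=\sum_rP_rx_i^r$, where the $P_r$ are Laurent polynomials free of $x_i$. Since $b_{ii}=0$, the monomial $Y_i$ is also free of $x_i$. By (iii), the series
$$\phi\tau(z)=\sum_rP_r\,W(Y_i)^r\,x_i^r$$
has nonnegative coefficients. So each $Q_r=P_rW(Y_i)^r$ has nonnegative coefficients.

Suppose that $r<0$ and $P_r\ne0$. Then
$$P_r=W(Y_i)\cdot\big(W(Y_i)^{-r-1}Q_r\big)$$
is a product of two nonzero series with nonnegative coefficients. No cancellation can occur, so both factors have finitely many terms. Thus $W$ is a polynomial, and $W(Y_i)$ divides $P_r$ in the Laurent polynomial ring.

Now specialize to the actual frozen rows by (F2), and take linear combinations with frozen Laurent coefficients. We obtain the following for every $h\in\phi(\mathcal A^\circ(\hat B))$.

- If $W$ is not a polynomial, then $h$ involves no negative power of $x_i$.
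- If $W$ is a polynomial, then the coefficient in $h$ of each negative power of $x_i$ is divisible by $W\big(\prod_{j\in J}x_j^{b_{ji}}\big)$.

This divisor is not a unit. Over ℤ, its value at $x=1$ is $W(1)\ge2$. Over ℂ, it has at least two terms, because column $i$ of $B$ is nonzero. Hence $h\neq x^m$. ∎

### 6.3 Proof of Theorem 3

The "if" directions follow from Proposition 4.1.

**Part (b), "only if".** Suppose that the principal parts do not form an unfolding. Choose a shortest sequence that does not lift for them. Let $k$ be its last entry, and let $t$ be the seed before that step.

At $t$, the diagonal blocks vanish, either by hypothesis or by minimality and Lemma 2.1(c). Some block $(i,k)$ with $i\ne k$ mutable is not pure.

Let $t'$ be the upstairs seed obtained from $t$ by $\hat\mu_k$. It is $\Gamma$-invariant, because each $\hat\mu_j$ commutes with $\Gamma$. Since $\phi\gamma=\phi$ for $\gamma\in\Gamma$, the element $\bar x_j=\phi(\hat x_{t',a})$ depends only on $j=\pi(a)$.

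Write $\doteq$ for equality up to a frozen Laurent monomial. Apply Lemmas 2.2 and 2.1(a) with principal coefficients, and then (F2). This gives
$$\bar x_j\doteq x_{t,j}\quad(j\ne k),\qquad\bar x_k\doteq x'_k\prod_{j\text{ mutable}}x_{t,j}^{m_j},\qquad m_i>0,\quad m_k=0 .$$
Here $x'_k$ is the downstairs variable obtained by mutating $t$ at $k$. So the $\bar x_j$ are algebraically independent, and $x'_k$ is a Laurent monomial in them with a negative exponent at $\bar x_i$.

On $\mathcal A^\circ(\hat B)$, the map $\phi$ agrees with the folding map of the orbit covering defined by $\hat B_{t'}$, written in the variables $\bar x_j$. Proposition 6.2 therefore gives $x'_k\notin\phi(\mathcal A^\circ(\hat B))$.

Over ℂ we must also check that the quotient of $\hat B_{t'}$ has no zero column. By the matrix form of mutation [BFZ, Lemma 3.2], each $\hat\mu_j$ multiplies $\hat B$ on both sides by invertible $\Gamma$-equivariant matrices. The quotient matrix is the map that $\hat B$ induces on $\Gamma$-coinvariants. So its rank does not change, and it remains of full column rank.

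**Part (a), "only if".** Assume that $\mathcal A(B)\subseteq\phi(\mathcal A(\hat B))$. Inverting the frozen variables and using (b) shows that the principal parts form an unfolding.

Suppose that a shortest non-lifting sequence for the full matrices fails at $(t,k)$. Then all impure blocks there lie in frozen rows. With the notation above, Lemma 2.1(a) gives
$$\bar x_j=x_{t,j}\quad(j\ne k),\qquad\bar x_k=x'_k\prod_{f\text{ frozen}}x_f^{m_f},$$
with some $m_f>0$. By (F1), every element of $\phi(\mathcal A(\hat B))$ is a Laurent polynomial in the $\bar x_j$ with no negative powers of frozen variables. The element $x'_k$ is not of this form, which is a contradiction. ∎

**Remark.** Over ℂ the rank hypothesis cannot be dropped. Fold the oriented 4-cycle by the half-turn, so that $B=0$ and the covering is not admissible. Mutating at $1,2,3$ produces variables with images $2x_2/x_1$, $3$ and $4/x_1$. By symmetry, the image over ℂ is all of $\mathcal A(B)\otimes\mathbb C=\mathbb C[x_1^{\pm1},x_2^{\pm1}]$.

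### 6.4 Proof of Corollary 4

Let $R_\beta$ be the braid variety and $R_{\hat\beta}$ its simply-laced lift, with diagram automorphism $\sigma$. We use the following known facts.

- Both varieties are affine, and their coordinate rings are the algebras $\mathcal A^\circ\otimes\mathbb C$ of their seeds [GLSB, Theorem 1.1].
- The variety $R_\beta$ is the $\sigma$-fixed subvariety of $R_{\hat\beta}$. The two exchange matrices form an orbit covering with vanishing diagonal blocks. Restriction of functions is its folding map [GLSB, §5].
- The exchange matrix of $R_\beta$ has full rank [CGGLSS, Corollary 8.5]. The cluster structures of [GLSB] and [CGGLSS] agree by [CGGSSS].

Restriction to a closed subvariety of an affine variety is surjective. So Theorem 3(b) shows that the principal parts form an unfolding. Proposition 4.1 gives the statement about cluster variables. ∎

## 7. Proof of Theorem 5

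We use an observation of Cao and Li [CL].

**Lemma 7.1.** *Let $T\subseteq J_{\rm ex}$, and suppose that the submatrix $H=(b_{rj})_{r\notin T,\,j\in T}$ is nonnegative. After any sequence of mutations in $T$, this submatrix equals $HC_T$, where $C_T$ is the matrix of c-vectors of $B|_T$. In particular its columns are sign-coherent. Entries with both indices outside $T$ do not change.*

*Proof.* By sign-coherence, mutation acts linearly on nonnegative combinations of the rows of $C_T$. This gives the first claim by induction. For $r,s\notin T$ with $s$ mutable, and $k\in T$, the entries $b_{rk}$ and $b_{sk}$ then have the same weak sign. So $b_{rk}b_{ks}\le0$, and mutation at $k$ fixes $b_{rs}$. ∎

Let $B\in\mathcal P$, and let $n_i$ be any positive integers with $b_{ij}n_j=-b_{ji}n_i$. We prove two statements by induction on the construction of $B$.

- The matrix $B$ has a reddening sequence.
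- It has a skew-symmetric unfolding on $\bigsqcup_i\mathbb Z/n_i$ that is invariant under the simultaneous shift by 1.

Both are clear for $B=(0)$. Mutation preserves the condition on the $n_i$ and takes invariant unfoldings to invariant unfoldings. It preserves the existence of a reddening sequence by the computation in Step 2 of §3.

Now let $B$ be a triangular extension of $B_1$ and $B_2$. Let $\hat B_1,\hat B_2$ be their unfoldings and $\mathbf k_1,\mathbf k_2$ their reddening sequences.

For $i\in J_2$ and $j\in J_1$, put $d=\gcd(n_i,n_j)$. Since $n_i$ divides $b_{ij}n_j$, the number $b_{ij}d/n_i$ is a nonnegative integer. Join $\hat B_1$ and $\hat B_2$ by
$$\hat b_{(i,a),(j,c)}=-\hat b_{(j,c),(i,a)}=\begin{cases}b_{ij}d/n_i&a\equiv c\pmod d,\\0&\text{otherwise.}\end{cases}$$
The column sums of these two blocks are $b_{ij}$ and $-b_{ij}n_j/n_i=b_{ji}$. So $\hat B$ is a shift-invariant covering of $B$.

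Perform $\mathbf k_1$. At each step, consider the blocks in the column of the vertex being mutated. Those with rows over $J_1$ are pure because $\hat B_1$ is an unfolding. Those with rows over $J_2$ are pure by Lemma 7.1. So $\mathbf k_1$ lifts.

Its lift is reddening for $\hat B_1$, as in Step 1 of §3. By Lemma 7.1, $\hat B_2$ is unchanged, and the entries with rows over $J_1$ and columns over $J_2$ are now nonnegative. The same argument then shows that $\mathbf k_2$ lifts.

Finally, apply Lemma 7.1 to $B$ with principal coefficients. After $\mathbf k_1$, the matrix of c-vectors is $\operatorname{diag}(C_1,\mathrm{Id})$. After $\mathbf k_2$, it is $\operatorname{diag}(C_1,C_2)$. Both $C_1$ and $C_2$ are nonpositive. Thus $(\mathbf k_1,\mathbf k_2)$ is a reddening sequence that lifts, and Theorem 2 completes the induction. ∎
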